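\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={6.1in,8.6in},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\IFS}{IFS}
\newcommand{\Sc}{\mathbb{S}^1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Density rates for fiberwise orbits]
{Optimal density rates for fiberwise orbits in minimal iterated
function systems on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the fiberwise orbits of a forward and backward
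minimal iterated function system of circle homeomorphisms become dense,
simultaneously for all initial points. Unless the generators are
simultaneously conjugate to isometries, the mean time needed for all the
orbits to visit an arc $I$ has order $1/\mu^+(I)+1/\mu^-(I)$, where
$\mu^+$ and $\mu^-$ are the forward and backward stationary measures.
For proximal systems this time is asymptotically a sum of two independent
exponential variables. We also count the visits of every orbit to every
arc, and characterize the sequences of targets that all the orbits hit
infinitely often. No regularity of the generators is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Random compositions of circle maps tend to bring orbits together and,
at the same time, to spread each of them over the circle. This paper
concerns the speed of the second phenomenon. Let $f_1,\dots,f_k$ be
homeomorphisms of $\Sc=\mathbb{R}/\mathbb{Z}$, and let
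$\IFS(f_1,\dots,f_k)$ be the semigroup they generate. This iterated
function system (IFS) is \emph{forward minimal} if all the orbits of the
semigroup are dense. It is \emph{backward minimal} if the \emph{inverse
IFS}, generated by $f_1^{-1},\dots,f_k^{-1}$, is forward minimal. For
$\omega\in\Sigma_k^+=\{1,\dots,k\}^{\mathbb{N}}$ we write
$$
 f^0_\omega=\mathrm{id},\qquad
 f^n_\omega=f_{\omega_n}\circ\dots\circ f_{\omega_1},
$$
and we call the sequence $x_n=f^n_\omega(x)$ the \emph{fiberwise orbit}
of $x$. The shift on $\Sigma_k^+$ is denoted by $\sigma$.

For a forward minimal IFS, the fiberwise orbit of a given point is
almost surely dense~\cite{BV11}. Barrientos, Fakhari and
Sarizadeh~\cite{BFS14} showed that the exceptional set of sequences can
be chosen independently of the point, provided that the IFS is also
backward minimal and preserves the orientation:
\begin{equation}\label{eq:dense}
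 \text{if $\omega$ has a dense $\sigma$-orbit, then
 $(f^n_\omega(x))_{n}$ is dense for all $x\in\Sc$.}
\end{equation}
Barrientos, Ghane, Malicet and Sarizadeh~\cite{BGMS17} removed the
assumption on the orientation and proved that backward minimality is
necessary. These results give no rate. Rates of density are known for
contracting systems~\cite{JM21,BJK23}, where the initial point is
forgotten uniformly fast. On the circle, much is known about
synchronization~\cite{An84,KN04,Ma17,Ch25} and about the statistics of
the orbit of a point fixed in advance~\cite{Ma17,BM24}. In
\eqref{eq:dense}, however, the point may be chosen with full knowledge
of $\omega$.

By an \emph{arc} we mean a proper connected subset of $\Sc$ with
non-empty interior. The quantity behind~\eqref{eq:dense} is the
\emph{uniform waiting time} of an arc $I$,
$$
 \tau_I(\omega)=\sup_{x\in\Sc}\ \inf\{n\geq1: f^n_\omega(x)\in I\}.
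$$
Throughout the paper we make the following assumption.
\begin{itemize}
\item[(H)] The IFS is forward and backward minimal, and
$f_1,\dots,f_k$ are not simultaneously conjugate to isometries.
\end{itemize}
For instance, (H) holds for an irrational rotation together with any
homeomorphism that is not an isometry. The generators may reverse the
orientation.

Fix a Bernoulli measure $\nu$ on $\Sigma_k^+$ with positive weights
$p_1,\dots,p_k$, and denote its expectation by $\E$. There are unique
probability measures satisfying
$$
 \mu^+=\sum_{i=1}^k p_i\,(f_i)_*\mu^+
 \qquad\text{and}\qquad
 \mu^-=\sum_{i=1}^k p_i\,(f_i^{-1})_*\mu^- ,
$$
and they have full support and no atoms (see~\cite{Ma17}; these facts are
reproved in Section~\ref{s:it}). We set
$$
 m(I)=\min\{\mu^+(I),\mu^-(I)\}.
$$
The letters $C,c$ stand for positive constants that depend only on the
IFS and on $\nu$, and may change from line to line. We write $X\asymp Y$
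if $cY\leq X\leq CY$. Our first result gives the exact order of the
waiting time.

\begin{mainthm}\label{thmA}
Assume \textup{(H)}. Then the following hold.
\begin{enumerate}
\item For every arc $I$ and every $n\geq0$,
$$
 1-n\,m(I)\leq\nu(\tau_I>n)\leq Ce^{-c\,n\,m(I)}.
$$
In particular, $\E\,\tau_I\asymp 1/\mu^+(I)+1/\mu^-(I)$.
\item For pairwise disjoint arcs $I_1,\dots,I_M$ with
$m(I_1)\leq\dots\leq m(I_M)$,
$$
 \E\max_{1\leq j\leq M}\tau_{I_j}\asymp
 \max_{1\leq j\leq M}\frac{\log(1+j)}{m(I_j)}.
$$
\item For every arc $I$, one has
$\min_{\omega}\tau_I(\omega)\asymp\log(2/m(I))$.
\end{enumerate}
\end{mainthm}

The third item gives the order of the length of the shortest word along
which every point visits $I$. A sequence with a dense $\sigma$-orbit
contains this word, so~\eqref{eq:dense} is recovered under (H). Systems
of isometries have to be excluded, as Remark~\ref{rem:iso} shows.

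Our next aim is to replace the order of magnitude by an asymptotic
formula. Let $t^+(I)$ be the mean of
$\inf\{n\geq1:f^n_\omega(x)\in I\}$ with respect to $\nu\times\mu^+$.
Define $t^-(I)$ in the same way from the inverse IFS and $\mu^-$. These
are the waiting times of one typical orbit. The IFS is \emph{proximal}
if any two points can be brought arbitrarily close by elements of the
semigroup. A point is \emph{periodic} if some element of the semigroup
fixes it.

\begin{mainthm}\label{thmB}
Assume \textup{(H)} and that the IFS is proximal. Let $E^-,E^+$ be
independent exponential variables of mean one. Then, uniformly as the
length of $I$ tends to zero,
$$
 \sup_{t\geq0}\big|\nu(\tau_I>t)-
 \Pr\big(t^-(I)E^-+t^+(I)E^+>t\big)\big|\to0
 \quad\text{and}\quad
 \frac{\E\,\tau_I}{t^-(I)+t^+(I)}\to1 .
$$
Moreover, $t^\pm(I)\asymp1/\mu^\pm(I)$. If $I$ shrinks to a non-periodic
point, then $t^\pm(I)\,\mu^\pm(I)\to1$.
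\end{mainthm}

For example, suppose that the weighted family of generators of a proximal
IFS is invariant under inversion. Then $t^-=t^+$, so the worst initial
point waits on average twice as long as a typical one, and the limit law
of $\tau_I/t^+(I)$ has density $te^{-t}$.

The reason for the two summands is that every orbit first follows a
repelling orbit, distributed according to $\mu^-$, and then an attracting
one, distributed according to $\mu^+$. It switches at most once. The same
picture describes the number of visits
$$
 N_n(\omega,x,I)=\#\{1\leq j\leq n:f^j_\omega(x)\in I\}.
$$

\begin{mainthm}\label{thmC}
Assume \textup{(H)}. Then the following hold.
\begin{enumerate}
\item \emph{Counting of visits.} For $\nu$-almost every $\omega$ there
are $n_0$ and a function $s\colon\Sc\to\{0,1,\dots,\infty\}$, infinite
exactly on a non-empty finite set, with the following property. For all
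$n\geq n_0$, all $x\in\Sc$ and all arcs $I$,
$$
 |N_n(\omega,x,I)-\Lambda|\leq C\big(\sqrt{\Lambda\log n}+\log n\big),
$$
where $\Lambda=u\,\mu^-(I)+(n-u)\,\mu^+(I)$ and $u=\min\{s(x),n\}$.
\item \emph{Moving targets.} Let $(I_n)$ be any sequence of arcs. The
event
$$
 \{\omega:\text{ for every $x\in\Sc$, $f^n_\omega(x)\in I_n$ for
 infinitely many $n$}\}
$$
has $\nu$-measure one if $\sum\mu^+(I_n)=\sum\mu^-(I_n)=\infty$, and
$\nu$-measure zero otherwise.
\end{enumerate}
\end{mainthm}

In particular, almost surely and for large $n$, the first $n$ iterates of
every point meet every arc with $m(I)\geq C(\log n)/n$. The logarithm is
the one predicted by Theorem~\ref{thmA}(2): when $\mu^+=\mu^-$, visiting
$M$ disjoint arcs of measure $1/M$ takes a mean time of order $M\log M$.

We mention three consequences. Let $\tau(\varepsilon)$ be the supremum of
$\tau_I$, and $m_\varepsilon$ the minimum of $m(I)$, over the closed arcs
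of length $\varepsilon$. A sequence is \emph{$\nu$-normal} if each finite
word occurs in it with frequency equal to the $\nu$-measure of its
cylinder. The last item below concerns the general class of probabilities
used in~\cite{BV11,BFS14}.

\begin{maincor}\label{corD}
Assume \textup{(H)}.
\begin{enumerate}
\item For $\nu$-almost every $\omega$,
$\log\tau(\varepsilon)/\log(1/m_\varepsilon)\to1$ as $\varepsilon\to0$.
\item For every $\nu$-normal $\omega$ and every arc $I$,
$\liminf_n\min_xN_n(\omega,x,I)/n\geq m(I)$.
\item Let $\mathbb{P}$ be a probability on $\Sigma_k^+$ with
$\mathbb{P}(\omega_n=i\mid\omega_1,\dots,\omega_{n-1})\geq p_0>0$ for all
$n$ and $i$. Then there is $K$ such that
$\int\tau_I\,d\mathbb{P}\leq(2/m(I))^K$ for every arc $I$.
\end{enumerate}
\end{maincor}

\begin{proof}
Theorem~\ref{thmC}(1) gives
$\tau(\varepsilon)\leq Cm_\varepsilon^{-1}\log(1/m_\varepsilon)$ for
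small $\varepsilon$. For large $j$, choose $\varepsilon_j$ with
$m_{\varepsilon_j}=2^{-j}$. Then
$\nu(\tau(\varepsilon_j)\leq2^j/j^2)\leq j^{-2}$ by
Theorem~\ref{thmA}(1). The Borel--Cantelli lemma and monotonicity in
$\varepsilon$ give (1).

The function $\psi_d(\omega)=\min_xN_d(\omega,x,I)/d$ depends on $d$
symbols, and
$$
 N_n(\omega,x,I)\geq\sum_{i=0}^{n-d}\psi_d(\sigma^i\omega).
$$
Hence the lower limit in (2) is at least $\E\psi_d$ for every $d$. By
Theorem~\ref{thmC}(1) and Fatou's lemma, $\liminf_d\E\psi_d\geq m(I)$.

For (3), take a word of length $d\leq C\log(2/m(I))$ along which every
point visits $I$. Each successive block of $d$ symbols equals this word
with conditional probability at least $p_0^d$. Thus
$\int\tau_I\,d\mathbb{P}\leq d\,p_0^{-d}$.
\end{proof}

Theorems~\ref{thmA} and~\ref{thmC} do not require proximality. We leave
open the description of the limit laws of $\tau_I$ for non-proximal
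systems, which are finite covers of proximal ones.

Section~\ref{s:it} describes the itineraries of all the fiberwise orbits.
Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmC} are deduced from this
description in Sections~\ref{s:A}, \ref{s:B} and~\ref{s:C}.

\section{Itineraries of fiberwise orbits}\label{s:it}

We write $|J|$ for the length of an arc and put $p=\min_ip_i$. The first
lemma is a form of Antonov's theorem~\cite{An84}. We include a proof,
since the generators may reverse the orientation.

\begin{lemma}\label{lem:cover}
After a continuous change of coordinates, the following hold.
\begin{enumerate}
\item Every arc $J$ satisfies $|J|=\sum_ip_i|f_i(J)|$.
\item There are $\ell\geq1$ and circle homeomorphisms $g_1,\dots,g_k$
such that $\pi\circ f_i=g_i\circ\pi$, where $\pi(x)=\ell x$. If the IFS
is proximal, then $\ell=1$.
\item For any open arcs $A$ and $R$ there is $h\in\IFS(g_1,\dots,g_k)$
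with $h(\Sc\setminus R)\subset A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any stationary measure of the inverse IFS. Its support is invariant
under the maps $f_i^{-1}$, so it is the whole circle. If there were
atoms, those of maximal mass would form a finite set invariant under the
maps $f_i$, which is impossible. We can therefore choose coordinates in
which this measure is Lebesgue measure. This gives (1).

Let $\epsilon_i=\pm1$ be the degree of $f_i$. The set
$$
 \mathcal H=\{t\in\Sc: f_i(x+t)=f_i(x)+\epsilon_it
 \text{ for all $x$ and $i$}\}
$$
is a closed subgroup, and it is proper by (H). Let $\ell$ be its order.
The maps $f_i$ descend to homeomorphisms $g_i$ of the quotient. If
$\ell>1$, the images of $x$ and $x+1/\ell$ always stay at distance
$1/\ell$. This proves (2).

Let $J$ be a closed arc with $|J|<1/\ell$. Let $t$ be the infimum of
$|h(J)|$, where $h$ ranges over the semigroup and the identity. Suppose
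that $t>0$, and let $\mathcal M$ be the non-empty compact family of
closed arcs of length $t$ that are limits of arcs $h(J)$. If
$J'\in\mathcal M$, then $|f_i(J')|\geq t$ for all $i$, so (1) forces
$f_i(J')\in\mathcal M$.

Consider the set of left endpoints and the set of right endpoints of the
arcs of $\mathcal M$. Their union and their intersection are closed and
forward invariant. By minimality the union is $\Sc$. By connectedness the
intersection is non-empty, so it is $\Sc$ as well. Thus every closed arc
of length $t$ belongs to $\mathcal M$. This means that $t\in\mathcal H$,
contradicting $0<t<1/\ell$.

Hence $t=0$, so $\Sc\setminus R$ has arbitrarily short images under
$\IFS(g_1,\dots,g_k)$. By forward minimality, the preimages of $A$ under
this semigroup form an open cover of the circle. Every sufficiently short
arc lies in one of them, and (3) follows.
\end{proof}

Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmC} are invariant under
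conjugacy, so we work in these coordinates from now on. The first
paragraph of the proof, applied to the inverse IFS, shows that forward
stationary measures also have full support and no atoms.

Two non-empty finite subsets of the circle are \emph{unlinked} if they
lie in disjoint closed arcs, and \emph{linked} otherwise. The next
estimate is close to the exponential bounds for synchronization and
ping-pong due to Gilabert Vio~\cite{GV24} for diffeomorphisms and to
Choi~\cite{Ch25} for homeomorphisms. Like Choi, we start from a Schottky
family. In place of the pivoting technique, we adapt the averaging
argument of Powers~\cite{Po75} to a quadratic variation norm.

\begin{lemma}\label{lem:link}
There is $\rho\in(0,1)$ such that, for all non-empty finite sets $A,B$
and all $n\geq0$,
$$
 \nu\big(g^n_\omega(A)\text{ and }B\text{ are linked}\big)
 \leq C(\#A\cdot\#B)^2\rho^n .
$$
\end{lemma}

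\begin{proof}
Two linked sets have linked subsets with at most two points each, and
enlarging linked sets keeps them linked. So we may assume that
$\#A=\#B=2$. For a real symmetric function $D$ of two distinct points of
the circle, put
$$
 \|D\|=\sup\Big(\sum_{i=1}^qD(u_i,u_{i+1})^2\Big)^{1/2}.
$$
The supremum is taken over all cyclically ordered distinct points
$u_1,\dots,u_q$, with $q\geq2$ and $u_{q+1}=u_1$. On the space of
functions of finite norm, each homeomorphism $h$ induces an isometry
$\cL_hD(u,v)=D(h^{-1}u,h^{-1}v)$. Let $\cL=\sum_ip_i\cL_{g_i}$.

\begin{claim}\label{cl:gap}
There is $N$ such that $\|\cL^N\|<1$.
\end{claim}

Assume this for the moment. Let $D(u,v)$ be $1$ if $\{u,v\}$ and $A$ are
linked, and $0$ otherwise. If $D(u_i,u_{i+1})=1$, then the closed arc
$[u_i,u_{i+1}]$ meets $A$. Each point lies in at most two of these arcs,
so $\|D\|\leq2$. For $B=\{u,v\}$, the probability in the statement is
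$\cL^nD(u,v)\leq\|\cL^nD\|\leq C\rho^n$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:gap}]
Take pairwise disjoint open arcs $A_1,\dots,A_9,R_1,\dots,R_9$. By
Lemma~\ref{lem:cover} there are $h_j\in\IFS(g_1,\dots,g_k)$ with
$h_j(\Sc\setminus R_j)\subset A_j$. Powers of $h_j$ have the same
property, so we may assume that the nine maps, which are distinct, are
given by words of the same length $N$.

Fix $D$ and cyclically ordered points $u_1,\dots,u_q$, and let
$d_{ij}=D(h_j^{-1}u_i,h_j^{-1}u_{i+1})$. Write $d_{ij}=d'_{ij}+d''_{ij}$,
where $d'_{ij}=d_{ij}$ if $u_i$ or $u_{i+1}$ lies in $A_j$, and
$d'_{ij}=0$ otherwise. For each $i$, at most two of the numbers $d'_{ij}$
are non-zero. Therefore
$$
 \sum_i\Big(\sum_jd'_{ij}\Big)^2\leq2\sum_j\sum_id_{ij}^2\leq18\|D\|^2 .
$$

For fixed $j$, the points $h_j^{-1}(u_i)$ with $u_i\notin A_j$ lie in
$R_j$. List them as $v_1,\dots,v_t$ in their order along $R_j$, and put
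$$
 \alpha_j=\sum_{e<t}D(v_e,v_{e+1})^2,\qquad \beta_j=D(v_1,v_t)^2,
$$
with $\alpha_j=\beta_j=0$ if $t\leq1$. Then
$\sum_i(d''_{ij})^2\leq\alpha_j+\beta_j$. Since the arcs $R_j$ are
disjoint, testing the norm on the union of the nine lists gives
$\sum_j\alpha_j\leq\|D\|^2$. Testing it on the extreme points of the
lists gives $\sum_j\beta_j\leq\|D\|^2$. By the Minkowski and
Cauchy--Schwarz inequalities,
$$
 \Big(\sum_i\Big(\sum_jd''_{ij}\Big)^2\Big)^{1/2}
 \leq\sum_j(\alpha_j+\beta_j)^{1/2}\leq\sqrt{18}\,\|D\| .
$$
Thus $\|\sum_j\cL_{h_j}\|\leq2\sqrt{18}<9$. Now $\cL^N$ is a convex
combination of isometries in which each $\cL_{h_j}$ has weight at least
$p^N$. Hence $\|\cL^N\|\leq1-(9-2\sqrt{18})p^N$.
\end{proof}

We next study a single orbit. Let $P\psi=\sum_ip_i\,\psi\circ f_i$. The
following lemma holds for any choice of the stationary measures, so it
also proves their uniqueness. In particular, $\mu^-$ is Lebesgue measure
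in our coordinates.

\begin{lemma}\label{lem:mix}
After increasing $\rho<1$, for every $x\in\Sc$, every arc $I$ and every
$n\geq0$,
$$
 |\nu(f^n_\omega(x)\in I)-\mu^+(I)|\leq C\rho^n .
$$
The same holds for the inverse IFS and $\mu^-$.
\end{lemma}

\begin{proof}
The inverse IFS satisfies (H), so it is enough to prove the first
assertion. Take an open arc $A$ of length $1/4$. By
Lemma~\ref{lem:cover}, some element of $\IFS(f_1,\dots,f_k)$ maps
$\pi^{-1}(A)$ into itself. A power $h$ of this element maps some
component $J$ of $\pi^{-1}(A)$ into itself. Let $d$ be the length of a
word representing $h$.

Let $Z(x)$ be the non-empty set of residues modulo $d$ of the lengths of
the words that send $x$ into $J$. We have $Z(y)\supset Z(x)$ for $y$ near
$x$, and $Z(x)\supset Z(f_i(x))+1$. So the set where $\#Z$ is minimal is
closed and forward invariant, and hence equals $\Sc$. It follows that $Z$
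is locally constant, hence constant, and that $Z=Z+1$. In particular
$0\in Z$. Using compactness and composing with powers of $h$, we find $N$
such that every point is sent into $J$ by some word of length
exactly~$N$.

Let $T$ be the first $n$ with $|f^n_\omega(J)|>1/(2\ell)$. These lengths
form a martingale starting at $1/(4\ell)$, so $\nu(T<\infty)\leq1/2$. If
$T>n$, then $g^n_\omega(\overline A)$ has length at most $1/2$. If in
addition this arc contains a point $u$, then $g^n_\omega(\partial A)$ is
linked with $\{u,v\}$ for all $v$ outside the arc. Integrating
Lemma~\ref{lem:link} over $v$, we obtain
\begin{equation}\label{eq:stop}
 \nu\big(T>n,\ u\in g^n_\omega(\overline A)\big)\leq C\rho^n
 \quad\text{for every }u .
\end{equation}
If $T=n+1$, then $|g^n_\omega(A)|>p/2$ by Lemma~\ref{lem:cover}(1).
Integrating~\eqref{eq:stop} over $u$ therefore gives
$\nu(T=n+1)\leq C\rho^n$.

Let $\Delta_n$ be the supremum, over all arcs $I$, of the oscillation of
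$P^n\one_I$. Apply~\eqref{eq:stop} to the points of $\pi(\partial I)$,
and the Markov property at time $T$. This shows that the oscillation of
$P^n\one_I$ on $J$ is at most
$C\rho^n+\sum_{t\leq n}\nu(T=t)\Delta_{n-t}$. With $q=p^N$, the choice of
$N$ yields
$$
 \Delta_{n+N}\leq(1-q)\Delta_n+
 q\Big(C\rho^n+\sum_{t\leq n}\nu(T=t)\Delta_{n-t}\Big).
$$
Choose $\kappa\in(\rho,1)$ so close to $1$ that
$\sum_{t<\infty}\nu(T=t)\kappa^{-t}\leq2/3$ and $\kappa^N\geq1-q/4$. By
induction, $\Delta_n\leq K\kappa^n$ with $K=\max\{\kappa^{-N},12C\}$.
Since $\mu^+(I)=\int P^n\one_I\,d\mu^+$, the lemma follows.
\end{proof}

The usual Poisson equation argument turns this into a Bernstein
inequality.

\begin{lemma}\label{lem:bern}
Let $x\in\Sc$, let $I$ be an arc, let $W$ be a set of $n$ consecutive
non-negative integers, and let $t>0$. With probability at least
$1-4e^{-t}$,
$$
 \big|\#\{j\in W:x_j\in I\}-n\mu^+(I)\big|
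 \leq C\big(\sqrt{n\mu^+(I)\,t}+t\big).
$$
In particular, the orbit avoids $I$ during $W$ with probability at most
$4e^{-cn\mu^+(I)}$. The same holds for the inverse IFS and $\mu^-$.
\end{lemma}

\begin{proof}
By the Markov property we may take $W=\{0,\dots,n-1\}$. Put
$\mu=\mu^+(I)$, $\xi=\one_I-\mu$ and $S=\sum_{j<n}\xi(x_j)$. By
Lemma~\ref{lem:mix}, the function $\phi=\sum_{j\geq0}P^j\xi$ satisfies
$|\phi|\leq B$ for a constant $B\geq1$ independent of $I$, and
$\phi-P\phi=\xi$.

For $|\theta|\leq1/(4B)$ let $\psi=1+\theta\phi$, which takes values in
$[3/4,5/4]$. Since $P\psi=\psi-\theta\xi$ and $|\xi|\leq\xi+2\mu$,
$$
 \log\frac{\psi}{P\psi}\geq\frac{\theta\xi}{\psi}
 \geq\theta\xi-2B\theta^2(\xi+2\mu).
$$
The sequence $\psi(x_n)\prod_{j<n}(\psi/P\psi)(x_j)$ is a martingale.
Hence
$$
 \E\exp\big(\theta S-2B\theta^2(S+2n\mu)\big)\leq2 .
$$
Apply Markov's inequality to $\theta$ and to $-\theta$, with $\theta>0$.
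We get $|S|\leq8B\theta n\mu+2t/\theta$ with probability at least
$1-4e^{-t}$. The choice $\theta=\min\{1/(4B),\sqrt{t/(n\mu)}\}$ proves
the inequality. For the second assertion take $t=cn\mu$ with $c$ small.
\end{proof}

We now introduce the orbits that all the others follow. Fix $z\in\Sc$ and
let $z_n=(g^n_\omega)^{-1}(z)$. Both $z_n$ and $z_{n+1}$ belong to
$(g^n_\omega)^{-1}\{z,g_1^{-1}z,\dots,g_k^{-1}z\}$. Let $Q$ be any finite
set. By Lemma~\ref{lem:link} and the Borel--Cantelli lemma, almost surely
$z_n$ eventually stays in one component of $\Sc\setminus Q$. So $z_n$
converges almost surely to a point $r(\omega)$, the random repeller
of~\cite{An84,KN04,Ma17}. It satisfies
$r(\sigma\omega)=g_{\omega_1}(r(\omega))$, and its law is $\pi_*\mu^-$ by
Lemma~\ref{lem:mix}. Put
$$
 a_j=g^j_\omega(z),\qquad
 r_j=g^j_\omega(r(\omega))=r(\sigma^j\omega).
$$
Thus $a_j$ depends only on $\omega_1,\dots,\omega_j$, and $r_j$ only on
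the later symbols.

The $\ell$ fiberwise orbits that project onto $(a_j)$ are called
\emph{attracting}, and the $\ell$ that project onto $(r_j)$ are called
\emph{repelling}. Conditionally on $\sigma^n\omega$, the positions of the
repelling orbits at time $n$ are fixed. Read backwards from there, they
are random orbits of the inverse IFS. We will use Lemmas~\ref{lem:mix}
and~\ref{lem:bern} for repelling orbits in this way, with the measure
$\mu^-$.

Fix a finite set $Q_0$ such that every component of
$\Sc\setminus\pi^{-1}(Q_0)$, and its image under each $f_i$, has length
less than $1/(4\ell)$. Let $Q\supset Q_0$ be finite. We write $u\sim v$
if $u$ and $v$ lie in the same component of $\Sc\setminus Q$. Points of
$Q$ are related to no point. The components of $\Sc\setminus\pi^{-1}(Q)$
are called \emph{cells}. Two fiberwise orbits \emph{agree} on a set of
times if at each of these times they lie in the same cell. On such a set
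they have the same visits to any arc $I$ with $\pi(\partial I)\subset Q$.
Distinct orbits with the same projection never share a cell. Finally, let
$$
 s_Q(x)=\inf\{j\geq0:\pi(x_j)\not\sim r_j\}.
$$
The following proposition is the key to all three theorems.

\begin{proposition}\label{prop:switch}
For $n,L\geq1$ there is an event $G=G(Q,n,L)$ with
$$
 \nu(G)\geq1-Cn^2(\#Q)^4\rho^L
$$
on which the following holds for every $x\in\Sc$:
\begin{equation}\label{eq:alt}
 \pi(x_i)\sim r_i\quad\text{or}\quad\pi(x_j)\sim a_j,
 \qquad\text{whenever $i\geq0$ and $i+L\leq j\leq n$.}
\end{equation}
Moreover, the orbit of $x$ agrees with a repelling orbit on $[0,s_Q(x))$
and with an attracting orbit on $[s_Q(x)+L,n]$.
\end{proposition}

\begin{proof}
Write $g_{i,j}=g^{j-i}_{\sigma^i\omega}$. Let $G$ be the event that
$g_{i,j}(Q\cup\{a_i\})$ and $Q\cup\{r_j\}$ are unlinked for all $i,j$ as
in~\eqref{eq:alt}. Since $a_i$, $g_{i,j}$ and $r_j$ are independent, the
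bound on $\nu(G)$ follows from Lemma~\ref{lem:link}.

On $G$, take disjoint closed arcs $A\supset g_{i,j}(Q)\cup\{a_j\}$ and
$B\supset Q\cup\{r_j\}$. If $\pi(x_j)\notin B$, then $\pi(x_j)$ and $a_j$
lie in the arc $\Sc\setminus B$, which misses $Q$. So $\pi(x_j)\sim a_j$.
Otherwise $\pi(x_j)$ and $r_j$ lie in $B$, which misses $g_{i,j}(Q)$.
Applying $g_{i,j}^{-1}$ we get $\pi(x_i)\sim r_i$. This
proves~\eqref{eq:alt}. Taking $i=s_Q(x)$ gives $\pi(x_j)\sim a_j$ on
$[s_Q(x)+L,n]$.

It remains to lift these relations. Suppose that two orbits satisfy
$\pi(x_j)\sim\pi(y_j)$ on an interval of times. Replacing $(y_j)$ by an
orbit with the same projection, we may assume that they share a cell at
the first of these times. Suppose that $x_j$ and $y_j$ share a cell and
that $j+1$ is in the interval. Then $x_{j+1}$ is at distance less than
$1/(4\ell)$ from $y_{j+1}$. Its cell contains a point of the $\pi$-fiber
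of $y_{j+1}$. This point is at distance less than $1/(2\ell)$ from
$y_{j+1}$, so it equals $y_{j+1}$. By induction, the two orbits agree on
the whole interval.
\end{proof}

\section{Order of the waiting time: Proof of Theorem~\ref{thmA}}
\label{s:A}

When a single arc $I$ is under consideration, we write $m=m(I)$ and take
$Q=Q_0\cup\pi(\partial I)$. The cardinality of $Q$ is bounded
independently of $I$.

We first record a symmetry. The event $\{\max_i\tau_{I_i}\leq n\}$ says
that every orbit segment $(x_1,\dots,x_n)$ meets every $I_i$. Reversed,
these segments are exactly the orbit segments of the inverse IFS driven
by $\omega_n,\dots,\omega_2$. Hence \emph{the law of $\max_i\tau_{I_i}$
is the same for the IFS and for its inverse}.

\begin{proof}[Proof of Theorem~\ref{thmA}(1)]
A point chosen according to $\mu^+$, independently of $\omega$, visits
$I$ during $[1,n]$ with probability at most $n\mu^+(I)$. So
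$\nu(\tau_I\leq n)\leq n\mu^+(I)$, and by symmetry
$\nu(\tau_I\leq n)\leq nm$. Summing over $n$ gives $\E\tau_I\geq1/(2m)$.

On $G(Q,3L,L)$, every orbit agrees with a repelling orbit on $[1,L]$ or
with an attracting orbit on $[2L,3L]$, according to whether $s_Q(x)>L$ or
not. If $\tau_I>3L$, one of these $2\ell$ orbit segments must therefore
avoid $I$. By Lemma~\ref{lem:bern},
$$
 \nu(\tau_I>3L)\leq CL^2\rho^L+8\ell e^{-cLm}.
$$
As $m\leq1$, this gives the upper bound, and $\E\tau_I\leq C/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(2)]
Let $\tau=\max_j\tau_{I_j}$ and $w=\max_j\log(1+j)/m(I_j)$. By the first
item,
$$
 \nu(\tau>tw)\leq C\sum_{j\geq1}(1+j)^{-ct}.
$$
The right-hand side decays exponentially for large $t$, so
$\E\tau\leq Cw$.

For the lower bound, fix $j$ and put $\delta=m(I_j)$. We already know
that $\E\tau\geq1/(2\delta)$. By symmetry, we may assume that at least
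$j/2$ of the arcs have $\mu^+$-measure at most $\delta$. Keep only those
arcs, and follow the orbit of one fixed point. For $1\leq2^i\leq j/2$,
let $T_i\leq\tau$ be the first time at which exactly $2^i$ of them remain
unvisited. This time exists because the arcs are disjoint.

Let $n=\lfloor1/(8\delta)\rfloor$. By Lemma~\ref{lem:mix}, the
conditional mean of the number of visits to the remaining arcs during
$(T_i,T_i+n]$ is at most
$$
 2^in\delta+\sum_{t\geq1}\min\{1,C2^i\rho^t\}
 \leq2^{i-3}+C(i+1)\leq2^{i-2},
$$
provided that $i$ exceeds a constant. With probability at least $1/2$
there are then fewer than $2^{i-1}$ such visits, in which case
$T_{i-1}-T_i\geq n+1$. So $\E(T_{i-1}-T_i)\geq1/(16\delta)$. Summing over
$i$, we get $\E\tau\geq(\log_2j-C)/(16\delta)$. Together with
$\E\tau\geq1/(2\delta)$, this gives $\E\tau\geq c\log(1+j)/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(3)]
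If $\tau_I(\omega)=n$ for some $\omega$, then
$p^n\leq\nu(\tau_I\leq n)\leq nm$. Hence $2/m\leq(2/p)^n$, which is the
lower bound.

For the upper bound, Lemma~\ref{lem:mix} provides
$1\leq d\leq C\log(2/m)$ such that any point is in $I$ after $d$ steps
with probability at least $m/2$, both for the IFS and for its inverse.
Put
$$
 t_1=\ell d+1,\qquad t_2=t_1+L,\qquad n=t_2+\ell d .
$$
We can choose $L\leq C\log(2/m)$ so that the complement of $G=G(Q,n,L)$
has measure less than $(m/2)^{2\ell}$. Fix $q\in Q$. For $e=1,2$, let
$\mathcal F_e$ be the family of the $\ell$ orbits with $\pi(x_{t_e})=q$.

Condition on $\omega_{t_1+1},\dots,\omega_{t_2}$. This determines the
positions of both families at the times $t_1$ and $t_2$, and we number
each family accordingly. Consider the event that, for $i=1,\dots,\ell$,
the $i$-th orbit of $\mathcal F_1$ is in $I$ at time $t_2+id$ and the
$i$-th orbit of $\mathcal F_2$ is in $I$ at time $t_1-id$. By successive
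conditioning, its probability is at least $(m/2)^{2\ell}$. So it contains
some $\omega\in G$.

For this $\omega$, the orbits of $\mathcal F_1$ have $s_Q\leq t_1$. Hence
they agree on $[t_2,n]$ with attracting orbits, necessarily distinct
ones. By~\eqref{eq:alt} with $j=t_2$, the orbits of $\mathcal F_2$ have
$s_Q>t_1$. Hence they agree on $[1,t_1]$ with distinct repelling orbits.
It follows that all the repelling orbits visit $I$ during $[1,t_1]$, and
all the attracting orbits visit $I$ during $[t_2,n]$. By
Proposition~\ref{prop:switch}, every orbit agrees with one of these
segments. Thus $\tau_I(\omega)\leq n\leq C\log(2/m)$.
\end{proof}

\section{The limit law: Proof of Theorem~\ref{thmB}}\label{s:B}

In this section $\ell=1$, so $\pi$ is the identity and $g_i=f_i$. We
write $\Pr$ when auxiliary independent random variables are present. All
the terms $o(1)$ are uniform as $|I|\to0$. Applying Lemma~\ref{lem:link}
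with $B=\partial I$, we get
\begin{equation}\label{eq:couple}
 \nu\big(\one_I(x_j)\neq\one_I(y_j)\text{ for some }j>K\big)
 \leq C\rho^K\qquad\text{for all }x,y\in\Sc .
\end{equation}

Let $H^+$ be the first positive time at which an orbit started according
to $\mu^+$ visits $I$. Let $H^-$ be the analogous time for the inverse
IFS and $\mu^-$, taken independent of $H^+$. Their means are
$t^\pm=t^\pm(I)$. By stationarity and Lemma~\ref{lem:bern},
\begin{equation}\label{eq:H}
 \Pr(H^\pm=n)\leq\mu^\pm(I)\qquad\text{and}\qquad
 \Pr(H^\pm>n)\leq4e^{-cn\mu^\pm(I)} .
\end{equation}
In particular, $t^\pm\asymp1/\mu^\pm(I)$. We begin with the classical
lack of memory argument.

\begin{lemma}\label{lem:exp}
As $|I|\to0$, the variables $H^\pm/t^\pm$ converge in law to an
exponential variable of mean one. If $I$ shrinks to a non-periodic point,
then $t^\pm\mu^\pm(I)\to1$.
\end{lemma}

\begin{proof}
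The argument is the same for both signs, since Lemma~\ref{lem:link} is
symmetric under inversion. Put $\mu=\mu^+(I)$ and $F(n)=\Pr(H^+>n)$.
Replace the position at time $n$ by an independent point with law
$\mu^+$. By~\eqref{eq:couple}, the two continuations have the same visits
to $I$, except with probability at most $2K\mu+C\rho^K$. Taking
$K=\lceil\mu^{-1/2}\rceil$, we find
$$
 \sup_{n,n'}|F(n+n')-F(n)F(n')|=o(1).
$$
By~\eqref{eq:H}, the variables $H^+/t^+$ are uniformly integrable. So
each of their limit laws has mean one and a multiplicative tail function,
and is therefore exponential.

Let $I$ shrink to a non-periodic point, and fix $K$ and $\varepsilon>0$.
Eventually $I$ is disjoint from its images under all the words of lengths
$1,\dots,K$. For $n=\lfloor\varepsilon/\mu\rfloor$, Bonferroni's
inequality and Lemma~\ref{lem:mix} then give
$$
 n\mu\,(1-n\mu-C\rho^K)\leq\Pr(H^+\leq n)\leq n\mu .
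$$
Hence any limit value $\theta$ of $1/(\mu t^+)$ satisfies
$\varepsilon(1-\varepsilon)\leq1-e^{-\theta\varepsilon}\leq\varepsilon$.
Letting $\varepsilon\to0$ gives $\theta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
It suffices to establish the following.

\begin{claim}\label{cl:sum}
One has $\sup_t|\nu(\tau_I>t)-\Pr(H^-+H^+>t)|=o(1)$.
\end{claim}

Indeed, the distribution functions in Lemma~\ref{lem:exp} converge
uniformly, and convolution does not increase the uniform distance between
distribution functions. This gives the limit law. The tails of $\tau_I$
and of $H^-+H^+$ are both bounded by $Ce^{-ctm}$. Integrating the claim
over $t$ thus yields $\E\tau_I-t^--t^+=o(1/m)$, while
$t^-+t^+\asymp1/m$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:sum}]
Let $S=\inf\{j\geq1:r_j\in I\}$. The sequence $(r_n,\dots,r_1)$ is a
stationary orbit of the inverse IFS, so $S$ has the law of $H^-$. However,
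$S$ depends on the future symbols. For each of the two inequalities we
replace it by a suitable stopping time.

\emph{Upper bound.} Let $L=\lceil m^{-1/2}\rceil$ and
$n=\lceil m^{-2}\rceil$. The event $G=G(Q,n,L)$, where
$Q=Q_0\cup\partial I$, has measure $1-o(1)$. Fix $q\in Q$ and define
$$
 \widetilde S=\inf\{j\geq1:(f^L_{\sigma^j\omega})^{-1}(q)\in I\},
 \qquad T=\min\{\widetilde S+L,n\}.
$$
Then $T$ is a stopping time. On $G$, \eqref{eq:alt} gives
$(f^L_{\sigma^j\omega})^{-1}(q)\sim r_j$ for $j+L\leq n$. By~\eqref{eq:H},
it follows that $T=S+L$ with probability $1-o(1)$.

At time $T$, start an auxiliary orbit from an independent point with law
$\mu^+$. Let $T+L+H$ be the time of its first visit to $I$ after $T+L$.
Then $H$ is independent of $T$ and has the law of $H^+$.
By~\eqref{eq:couple} and~\eqref{eq:H}, with probability $1-o(1)$ we have
$T+L+H\leq n$ and $a_{T+L+H}\in I$.

Suppose that all these events occur. Any orbit with $x_S\notin I$ has
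$x_S\not\sim r_S$, so it agrees with $(a_j)$ on $[T,n]$. Hence
$\tau_I\leq T+L+H$. Consequently,
$$
 \nu(\tau_I>t)\leq\Pr(H^-+H^+>t-2L)+o(1)\leq\Pr(H^-+H^+>t)+o(1).
$$
The last step holds because the atoms of $H^-+H^+$ have mass at most $m$,
by~\eqref{eq:H}, and $Lm\to0$.

\emph{Lower bound.} Fix $\varepsilon\in(0,1)$, and choose $K$ such that
the bound in~\eqref{eq:couple} is at most $\varepsilon$. Let $V_j$ be the
set of positions at time $j$ of the orbits that avoid $I$ during $[1,j]$,
with $V_0=\Sc$. This set depends only on $\omega_1,\dots,\omega_j$, and
$S>j$ if and only if $r_j\in V_j$. Therefore
$$
 \nu(S>j\mid\omega_1,\dots,\omega_j)=\mu^-(V_j).
$$
This time we use the stopping time
$T=\inf\{j:\mu^-(V_j)\leq\varepsilon\}$. It satisfies
$1\leq T\leq\tau_I$ and
$$
 \nu(S>T)=\E\,\mu^-(V_T)\leq\varepsilon .
$$

If $|I|$ is small, the preimages of $I$ under the words of lengths
$1,\dots,K+1$ have total $\mu^-$-measure less than $\varepsilon$. Since
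$\mu^-(V_{T-1})>\varepsilon$, we can choose a point of $V_{T-1}$ outside
all of them, as a function of $\omega_1,\dots,\omega_T$. The orbit that
passes through this point at time $T-1$ avoids $I$ during $[1,T+K]$.

At time $T$, start again an auxiliary orbit from an independent point
with law $\mu^+$. Let $T+H$ be the time of its first visit to $I$ after
$T$. As before, $H$ is independent of $T$ and has the law of $H^+$. With
probability at least $1-\varepsilon$, the two orbits have the same visits
to $I$ after time $T+K$, and then $\tau_I\geq T+H$. Thus, for all $t$,
$$
 \nu(\tau_I>t)\geq\Pr(T+H>t)-\varepsilon
 \geq\Pr(H^-+H^+>t)-2\varepsilon .
$$
Since $\varepsilon$ is arbitrary, the claim is proved.
\end{proof}

\section{Visits and moving targets: Proof of Theorem~\ref{thmC}}
\label{s:C}

By dyadic subdivision with respect to $\pi_*(\mu^++\mu^-)$, choose finite
sets $Q_0\subset Q_1\subset\cdots$ with $\#Q_n\leq Cn^2$ for $n\geq1$,
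such that every component of $\Sc\setminus Q_n$ has measure at most
$n^{-2}$ for both $\pi_*\mu^+$ and $\pi_*\mu^-$. When a sequence of arcs
$(I_n)$ is given, we also include
$\pi(\partial I_1),\dots,\pi(\partial I_n)$ in $Q_n$. Write $\sim_n$ for
the relation defined by $Q_n$. Let $L_n=\lceil K\log n\rceil$, with $K$ a
large constant.

Almost surely, $r_j\notin Q_j$ for all $j$. Moreover, almost surely the
following hold for all large $n$.
\begin{itemize}
\item[(a)] The event $G(Q_n,n,L_n)$ occurs.
\item[(b)] $a_n\not\sim_nr_n$.
\item[(c)] The inequality of Lemma~\ref{lem:bern}, with $t=10\log n$,
holds for all intervals of times $W\subset[1,n]$ and all arcs with
endpoints in $\pi^{-1}(Q_n)$. It holds with $\mu^+$ for the attracting
orbits, and with $\mu^-$ for the repelling ones.
\end{itemize}
Indeed, each property fails with probability $O(n^{-2})$. For (a) this is
Proposition~\ref{prop:switch}. For (b), the point $r_n$ is independent of
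$a_n$ and has law $\pi_*\mu^-$. For (c), there are $O(n^6)$ inequalities,
each failing with probability $O(n^{-10})$.

\begin{proof}[Proof of Theorem~\ref{thmC}(1)]
Fix such an $\omega$ and define
$$
 s(x)=\inf\{j\geq0:\pi(x_j)\not\sim_jr_j\}.
$$
Let $n$ be large, and put $u=\min\{s(x),n\}$ and
$u'=\min\{s_{Q_n}(x),n\}$. We first show that, for every $x$,
\begin{equation}\label{eq:compare}
 u'\leq u\leq u'+L_n .
\end{equation}
The first inequality holds because $\sim_n$ implies $\sim_j$ for
$j\leq n$. For the second, we may assume that $j=u'+L_n\leq n$. Then
$\pi(x_j)\sim_na_j$ by (a). Since $j\geq L_n$ is large, (b) gives
$a_j\not\sim_jr_j$. So $\pi(x_j)\not\sim_jr_j$, and hence $s(x)\leq j$.

If $\pi(x)=r_0$, then $s(x)=\infty$. Otherwise $s_{Q_n}(x)=0$ for large
$n$, and $s(x)$ is finite by~\eqref{eq:compare}. Thus $s$ is infinite at
exactly $\ell$ points.

Let $I$ have its endpoints in $\pi^{-1}(Q_n)$. The orbit of $x$ agrees
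with a repelling orbit on $[1,u')$ and with an attracting orbit on
$[u'+L_n,n]$. At most $L_n$ times in $[1,n]$ are left out.
By~\eqref{eq:compare}, the two main terms given by (c) add up to
$\Lambda+O(\log n)$. The required estimate follows for these arcs.

An arbitrary arc lies between two arcs of this kind, if we also allow the
empty set and the whole circle. These can be chosen so that their
measures $\mu^\pm$ differ by at most $2n^{-2}$. This changes $\Lambda$ by
at most $2/n$, and so the estimate holds for all arcs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}(2)]
Let $\pi(x)\neq r_0$. For all large $n$, the orbit of $x$ agrees on
$[L_n,n]$ with an attracting orbit, relative to $Q_n$. Consecutive
intervals overlap, and distinct attracting orbits never share a cell of
$Q_0$. So this attracting orbit is the same for all large $n$. It lies in
$I_n$ at time $n$ exactly when $x_n$ does. Hence, almost surely, all the
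orbits hit the targets infinitely often if and only if the attracting and
the repelling orbits do.

For an attracting orbit $(y_j)$, let $Y_n=\sum_{j=1}^n\one_{I_j}(y_j)$.
By Lemma~\ref{lem:mix}, the covariance of the $i$-th and $j$-th terms is
at most $C\rho^{j-i}\,\nu(y_i\in I_i)$ for $i<j$. Thus
$$
 \E Y_n=\sum_{j=1}^n\mu^+(I_j)+O(1)
 \qquad\text{and}\qquad
 \operatorname{Var}Y_n\leq C\,\E Y_n .
$$
Conditionally on $\sigma^n\omega$, the same estimates hold for each
repelling orbit, with $\mu^-$ in place of $\mu^+$.

Consider either of the two families of $\ell$ orbits. If the
corresponding series converges, their total number of hits has finite
mean, so it is almost surely finite. If the series diverges, Chebyshev's
inequality shows that the smallest of the $\ell$ counts up to time $n$
tends to infinity in probability. Being monotone in $n$, it does so
almost surely.
\end{proof}

\begin{remark}\label{rem:iso}
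The exclusion of isometries in (H) is necessary. In fact,
Theorem~\ref{thmC}(2) fails for \emph{every} minimal IFS of isometries,
with $\mu^\pm$ equal to Lebesgue measure. By Shepp's
theorem~\cite{Sh72}, independent uniformly placed open arcs of
non-increasing lengths $l_n$ cover every point infinitely often with
probability one if $\sum_nn^{-2}e^{l_1+\dots+l_n}=\infty$, and with
probability zero otherwise. Take such arcs $I_n$ with $l_n=1/(2n)$, for
which the series converges. For each $\omega$, the arcs
$(f^n_\omega)^{-1}(I_n)$ are again independent and uniformly placed. By
Fubini's theorem, there is a fixed sequence $(I_n)$ with
$\sum|I_n|=\infty$ such that, for almost every $\omega$, some orbit hits
only finitely many of the targets. The upper bound in
Theorem~\ref{thmA}(1) can fail as well, for instance for a single
Liouville rotation.
\end{remark}

\begin{thebibliography}{99}

\bibitem{An84} V.~A. Antonov, \emph{Modeling of processes of cyclic
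evolution type. Synchronization by a random signal}, Vestnik Leningrad.
Univ. Mat. Mekh. Astronom. (1984), no.~2, 67--76.

\bibitem{BJK23} B.~B\'ar\'any, N.~Jurga and I.~Kolossv\'ary, \emph{On the
convergence rate of the chaos game}, arXiv:2102.02047.

\bibitem{BV11} M.~F. Barnsley and A.~Vince, \emph{The chaos game on a
general iterated function system}, Ergodic Theory Dynam. Systems
\textbf{31} (2011), 1073--1079.

\bibitem{BFS14} P.~G. Barrientos, A.~Fakhari and A.~Sarizadeh,
\emph{Density of fiberwise orbits in minimal iterated function systems on
the circle}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 3341--3352;
arXiv:1304.1445.

\bibitem{BGMS17} P.~G. Barrientos, F.~H. Ghane, D.~Malicet and
A.~Sarizadeh, \emph{On the chaos game of iterated function systems},
Topol. Methods Nonlinear Anal. \textbf{49} (2017), 105--132.

\bibitem{BM24} P.~G. Barrientos and D.~Malicet, \emph{Mostly contracting
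random maps}, arXiv:2412.03729.

\bibitem{Ch25} I.~Choi, \emph{Pivoting technique for the circle
homeomorphism group}, arXiv:2504.02788.

\bibitem{GV24} M.~Gilabert Vio, \emph{Probabilistic Tits alternative for
circle diffeomorphisms}, arXiv:2412.08779.

\bibitem{JM21} N.~Jurga and I.~D. Morris, \emph{How long is the Chaos
Game?}, arXiv:2007.11517.

\bibitem{KN04} V.~A. Kleptsyn and M.~B. Nalskii, \emph{Contraction of
orbits in random dynamical systems on the circle}, Funct. Anal. Appl.
\textbf{38} (2004), 267--282.

\bibitem{Ma17} D.~Malicet, \emph{Random walks on $\mathrm{Homeo}(S^1)$},
Comm. Math. Phys. \textbf{356} (2017), 1083--1116.

\bibitem{Po75} R.~T. Powers, \emph{Simplicity of the $C^*$-algebra
associated with the free group on two generators}, Duke Math. J.
\textbf{42} (1975), 151--156.

\bibitem{Sh72} L.~A. Shepp, \emph{Covering the circle with random arcs},
Israel J. Math. \textbf{11} (1972), 328--345.

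\end{thebibliography}

\end{document}
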